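\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eqd}{\stackrel{\mathrm d}{=}}

\title{A short proof of the free energy formula\\ for bipartite random assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shkrob recently proved that the pressure of the random assignment problem converges
to its replica-symmetric value, in every pseudodimension and at every positive
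temperature. We give a shorter, self-contained proof of the full theorem. Uniqueness
for the cavity equation comes from applying one balance identity to the maximum and
the minimum of two solutions. Convergence of the cavity messages comes from an
elementary bound on the effect of deleting a vertex. The formula itself appears as the
increment of the free energy from size $n$ to size $n+1$. The proof needs no infinite
tree, no local weak convergence and no fixed-point theorem.
\end{abstract}

\section{Introduction}

Let $(C_{i,j})_{i,j\ge1}$ be independent copies of a nonnegative random variable $C$,
and give the edge between row $i$ and column $j$ of $K_{n,n}$ the cost $C_{i,j}$. The
assignment problem asks for the cheapest perfect matching. We study its
positive-temperature version under the single assumption that, for some $\kappa>0$ and
some \emph{pseudodimension} $d>0$,
\begin{equation}\label{eq:F}
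 \P(C\le s)\sim\kappa s^d\qquad(s\downarrow0).
\end{equation}
The natural edge lengths are then $x_{i,j}=(\kappa n)^{1/d}C_{i,j}$. Fix an inverse
temperature $\la>0$ and put $w(x)=e^{-\la x}$. An edge $e$ has weight $w_e=w(x_e)$, and
a set $M$ of edges has weight $\wt(M)=\prod_{e\in M}w_e$. The partition function and the
pressure are
\[
 Z_n=\sum_{P\text{ perfect matching}}\wt(P),\qquad p_n=\frac1n\log Z_n .
\]

\section*{Main Result}

Let $\xi_1<\xi_2<\cdots$ be the points of a Poisson process on $(0,\infty)$ with
intensity $\nu(\dd x)=d\,x^{d-1}\dd x$. We give a new proof of the following theorem.

\begin{thm}[Shkrob {\cite[Theorem 1.1]{Shkrob}}]\label{thm:main}
Assume \eqref{eq:F} and let $\la>0$. Exactly one law on $(0,\infty)$ solves
\begin{equation}\label{eq:rde}
 H\eqd\Bigl(\sum_{i\ge1}e^{-\la\xi_i}H_i\Bigr)^{-1},
\end{equation}
where the $H_i$ are independent copies of $H$, independent of $(\xi_i)$. With $H'$ an
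independent copy of $H$, almost surely
\begin{equation}\label{eq:formula}
 \lim_{n\to\infty}p_n=\Phi(H):=-2\,\E\log H-\int_0^\infty\E\log\bigl(1+e^{-\la x}HH'\bigr)\,\nu(\dd x),
\end{equation}
and both terms are finite. If $\E C^q<\infty$ for some $q>0$, then $p_n$ is integrable
for all large $n$ and $p_n\to\Phi(H)$ in $L^1$.
\end{thm}

\subsection{Related Work}

The replica-symmetric solution was predicted by M\'ezard and Parisi \cite{MP}. At zero
temperature it was established by Aldous \cite{Aldous} for $d=1$ and by W\"astlund
\cite{Wastlund} for $d\ge1$, and Salez \cite{Salez} proved uniqueness for the limiting
equation when $d>1$. Talagrand \cite{Talagrand} treated a rectangular version at high
temperature by the cavity method.

The only earlier proof of Theorem~\ref{thm:main} that we know is Shkrob's
\cite{Shkrob}. We keep its plan of admitting unmatched vertices with an activity $z$ and
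then sending $z$ to zero. Our Section~\ref{sec:completion} is a condensed form of its
completion argument, which builds on the short augmenting paths of \cite{Wastlund}.
Concentration by rows, the use of a median in Lemma~\ref{lem:moments}, and the cyclic
shifts in the proof of $L^1$ convergence are also taken from \cite{Shkrob}. No result of
that paper is assumed.

The other ingredients have precedents too. The balance identity \eqref{eq:balance} is
applied in \cite[Lemma 2.1]{Shkrob}, for $z>0$, to the limits of the even and odd
iterates of the recursion. Zero-temperature arguments of that kind appear in
\cite[Section 2]{Salez} and \cite{KangLiu}. At $z=0$ the identity cannot distinguish two
such limits. Our observation is that it does decide uniqueness when applied to the
maximum and minimum of two solutions. Taking maxima and minima is familiar from the
lattice of dual solutions of the assignment problem \cite{ShapleyShubik}, but we have not
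seen it used for this equation. Lemma~\ref{lem:influence} is a form of the known fact
that vertices of the monomer--dimer model have bounded total influence \cite{AASV}; we
include an inductive proof. Computing a free energy from its increments is the scheme of
Aizenman, Sims and Starr \cite{ASS}.

\subsection{Proof Outline}

\begin{itemize}
\item Section~\ref{sec:cavity} computes the pressure at activity $z>0$.
Lemma~\ref{lem:unique} proves uniqueness for all $z\ge0$ at once. It replaces the
Schauder--Tychonoff coupling, the inequality for probability vectors and the separate
treatment of $z>0$ in \cite{Shkrob}. Proposition~\ref{prop:messages} derives the cavity
equation from a single row of the finite graph, in place of the local limit and its
cutoffs. Proposition~\ref{prop:pressure} then gives the formula directly, without
integrating over activities or differentiating messages.
\item Section~\ref{sec:completion} shows that a small activity changes the pressure
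little, uniformly in $n$.
\item Section~\ref{sec:limit} lets $z\downarrow0$ in the Laplace transform of the cavity
equation and finishes the proof.
\end{itemize}

\subsection{Notation}

A prime denotes an independent copy and $\Rightarrow$ denotes convergence in law. We
write $X\preceq Y$ if $\P(X>t)\le\P(Y>t)$ for all $t$. The letter $K$ stands for finite
constants that depend only on $d$, $\la$ and the law of $C$. For $y\ge0$ put
\[
 f(y)=\frac y{1+y},\qquad
 \psi(y)=\int\bigl(1-e^{-yw(x)}\bigr)\nu(\dd x),\qquad
 \phi(y)=\int\log\bigl(1+yw(x)\bigr)\nu(\dd x),
\]
so that $\Phi(H)=-2\E\log H-\E\phi(HH')$. These functions are continuous, strictly
increasing and zero at the origin, and
\begin{equation}\label{eq:growth}
 \tfrac12\bigl(\la^{-1}\log^+y\bigr)^d\le\psi(y)\le\phi(y)
 \le K\min\bigl\{y,\ 1+(\log^+y)^{d+1}\bigr\}.
\end{equation}
For the first inequality, keep only $x\le\la^{-1}\log^+y$. For the others, use
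$1-e^{-a}\le\log(1+a)\le a$ and split the integral at $x=2\la^{-1}\log^+y$.

We quote three textbook facts. Let $Y,Y_1,Y_2,\dots$ be independent, identically
distributed positive variables, independent of $(\xi_i)$. Put $S=\sum_iw(\xi_i)Y_i$, and
let $S_{-i}$ be the same sum without its $i$th term. The Laplace functional and Mecke's
equation for the marked process \cite[Theorems 3.9, 4.1 and 5.6]{LastPenrose} state that,
for $t>0$ and measurable $g\ge0$,
\begin{equation}\label{eq:poisson}
 \E e^{-tS}=e^{-\E\psi(tY)},\qquad
 \E\sum_ig(\xi_i,Y_i,S_{-i})=\int\E g(x,Y,S)\,\nu(\dd x).
\end{equation}
McDiarmid's inequality \cite{McDiarmid} states that if $V$ is a function of at most $n$
independent variables, and changing one of them changes $V$ by at most $c$, then
$\P(|V-\E V|>\delta)\le2\exp(-2\delta^2/(nc^2))$.

\section{The cavity calculation}\label{sec:cavity}

\subsection{Uniqueness for the cavity equation}

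For $z\ge0$ consider the equation
\begin{equation}\label{eq:rdez}
 H\eqd\Bigl(z+\sum_iw(\xi_i)H_i\Bigr)^{-1},\qquad H\in(0,\infty),
\end{equation}
which is \eqref{eq:rde} when $z=0$. Any solution makes the sum finite almost surely. By
\eqref{eq:poisson}, a variable $H$ in $(0,\infty)$ is a solution if and only if
\begin{equation}\label{eq:laplace}
 \E e^{-t/H}=\exp\bigl(-zt-\E\psi(tH)\bigr)\qquad\text{for all }t>0.
\end{equation}

\begin{lem}[Uniqueness]\label{lem:unique}
For each $z\ge0$, at most one law solves \eqref{eq:rdez}.
\end{lem}

\begin{proof}
For positive variables $X$ and $Y$, define
\[
 J(X,Y)=\int\E f\bigl(w(x)XY\bigr)\,\nu(\dd x),
\]
where $X$ and $Y$ are made independent. Thus $J$ depends only on the two laws. It is
symmetric and increasing for $\preceq$. Since $f$ is strictly increasing, a monotone
coupling shows that if $Y\preceq\tilde Y$ and $J(X,Y)=J(X,\tilde Y)<\infty$, then
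$Y\eqd\tilde Y$.

Whenever $S=\sum_iw(\xi_i)Y_i$ is almost surely finite, write $TY=(z+S)^{-1}$. We have
\[
 1-z\,TY=\sum_i\frac{w(\xi_i)Y_i}{z+S}=\sum_if\Bigl(\frac{w(\xi_i)Y_i}{z+S_{-i}}\Bigr),
\]
so Mecke's equation gives the balance identity
\begin{equation}\label{eq:balance}
 J(Y,TY)=1-\E[z\,TY].
\end{equation}

Now take two solutions $X,\tilde X$, realized as quantile functions of the same uniform
variable. Put $U=\max(X,\tilde X)$ and $L=\min(X,\tilde X)$. With this coupling,
$\P(U>t)$ and $\P(L>t)$ are the larger and the smaller of $\P(X>t)$ and
$\P(\tilde X>t)$. Mark the Poisson points with independent copies $(X_i,\tilde X_i)$ of
the pair. This defines $TX$, $T\tilde X$, $TU$ and $TL$ on one probability space; all
four sums are finite because $U\le X+\tilde X$. Since $TX\eqd X$ and
$T\tilde X\eqd\tilde X$,
\begin{equation}\label{eq:order}
 TL\ge\max(TX,T\tilde X)\succeq U,\qquad TU\le\min(TX,T\tilde X)\preceq L .
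\end{equation}
Together with \eqref{eq:balance} this gives
\[
 1-\E[z\,TL]=J(L,TL)\ge J(L,U)\ge J(TU,U)=1-\E[z\,TU]\ge1-\E[z\,TL].
\]
Equality holds throughout, and therefore $TL\eqd U$. By \eqref{eq:order},
$TL=\max(TX,T\tilde X)$ almost surely. In other words,
\[
 \sum_iw(\xi_i)\min(X_i,\tilde X_i)
 =\min\Bigl(\sum_iw(\xi_i)X_i,\ \sum_iw(\xi_i)\tilde X_i\Bigr)\quad\text{almost surely.}
\]
This equality fails when $X_1<\tilde X_1$ and $X_2>\tilde X_2$. Hence
$\P(X<\tilde X)\,\P(X>\tilde X)=0$, and we may assume that $X\le\tilde X$ almost surely.
Then $TX\ge T\tilde X$, so $X\succeq\tilde X$ as well, and the two laws agree.
\end{proof}

\subsection{Deleting a vertex}

Fix $z>0$ for the rest of this section. For a finite graph $G$ with edge weights, define
\[
 Z_G=\sum_{M}z^{|V(G)|-2|M|}\wt(M),\qquad H_G(v)=\frac{Z_{G-v}}{Z_G},
\]
where the sum runs over all matchings of $G$. Normalizing its terms gives the Gibbs
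measure $\mu_G$. Under $\mu_G$ the vertex $v$ is free (unmatched) with probability
$zH_G(v)$, so $0<H_G(v)\le1/z$. It is matched to a neighbor $u$ with probability
$w_{uv}H_G(v)H_{G-v}(u)$. These probabilities sum to one, which is the Heilmann--Lieb
recursion \cite{HL}:
\begin{equation}\label{eq:HL}
 \frac1{H_G(v)}=z+\sum_{u\sim v}w_{uv}H_{G-v}(u).
\end{equation}

\begin{lem}[Total influence]\label{lem:influence}
For every $G$ and $v$, we have $\sum_{u\ne v}|H_G(u)-H_{G-v}(u)|\le1/z$.
\end{lem}

\begin{proof}
Let $m_G$ be the vector with coordinate $zH_G(u)$ at each vertex $u$ of $G$, and
coordinate $0$ at deleted vertices. Let $\pi_0$ be the probability that $v$ is free and
$\pi_u$ the probability that it is matched to $u$. Conditionally on these events, the rest
of the matching has law $\mu_{G-v}$ and $\mu_{G-v-u}$, respectively. Writing
$\mathbf 1_v$ for the unit vector at $v$, we get
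\[
 m_G-m_{G-v}=\pi_0\mathbf 1_v+\sum_{u\sim v}\pi_u\,(m_{G-v-u}-m_{G-v}).
\]
Induction on the number of vertices gives $\|m_G-m_{G-v}\|_1\le\pi_0+\sum_u\pi_u=1$.
\end{proof}

\subsection{Convergence of the messages}

We need a little freedom in the scale. Choose any numbers $\tau_n\in[n,n+1]$, and let $G$
be $K_{n,n}$ with lengths $x_{i,j}=(\kappa\tau_n)^{1/d}C_{i,j}$. Let $\nu_n$ be $n$ times
the law of $x_{1,1}$. By \eqref{eq:F}, $\nu_n([0,x])\to x^d$ and $\nu_n([0,x])\le Kx^d$
for all $x\ge0$. Hence the finite measures $e^{-\la x/2}\nu_n(\dd x)$ converge weakly to
$e^{-\la x/2}\nu(\dd x)$, and $\int w\,\dd\nu_n\le K$. Passing to product measures, we
obtain
\begin{equation}\label{eq:weak}
 \int\E g(x,Y_n)\,\nu_n(\dd x)\longrightarrow\int\E g(x,Y)\,\nu(\dd x)
\end{equation}
whenever $Y_n\Rightarrow Y$ in a compact interval $I$ and $e^{\la x/2}g(x,y)$ is bounded
and continuous on $[0,\infty)\times I$.

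Let $v$ be the first row and $u_1,\dots,u_n$ the columns. Put
\[
 h_j=H_{G-v}(u_j),\qquad \hat h=\Bigl(z+\sum_{j\ge2}w_{1,j}h_j\Bigr)^{-1},
 \qquad\text{so that}\qquad \frac1{H_G(v)}=\frac1{\hat h}+w_{1,1}h_1 .
\]
The $h_j$ are identically distributed, and together they are independent of the first row
of costs.

\begin{prop}[Limit of the messages]\label{prop:messages}
Equation \eqref{eq:rdez} has a solution $H_z$. As $n\to\infty$, we have
$H_G(v)\Rightarrow H_z$ and $(h_1,\hat h)\Rightarrow(H_z,H_z')$.
\end{prop}

\begin{proof}
By compactness and Lemma~\ref{lem:unique}, it suffices to work along a subsequence on
which $h_1\Rightarrow H$ for some $H\in[0,1/z]$, and to prove the assertions with
$H_z=H$.

Lemma~\ref{lem:influence} and the symmetry among columns give
$\E|H_G(u_1)-h_1|\le1/(zn)$. Transposing the cost matrix shows that
$H_G(v)\eqd H_G(u_1)$. Also $|H_G(v)-\hat h|\le w_{1,1}/z^3$, which has mean $O(1/n)$.
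Therefore $H_G(v)\Rightarrow H$ and $\hat h\Rightarrow H$.

Fix $t>0$, and define $\psi_n$ like $\psi$ with $\nu_n$ in place of $\nu$. It is
$K$-Lipschitz and vanishes at $0$. Averaging over the first row gives
\[
 \E\bigl[e^{-t/\hat h}\bigm|G-v\bigr]
 =e^{-zt}\prod_{j\ge2}\Bigl(1-\frac{\psi_n(th_j)}n\Bigr)
 =e^{-zt-V_n+O(1/n)},\qquad V_n=\frac1n\sum_{j=1}^n\psi_n(th_j).
\]
By \eqref{eq:weak}, $\E V_n\to\E\psi(tH)$. By Lemma~\ref{lem:influence}, deleting a row of
$G-v$ changes $V_n$ by at most $Kt/(zn)$, so replacing that row changes it by at most
twice as much. McDiarmid's inequality shows that $V_n-\E V_n\to0$ in probability. Thus
\begin{equation}\label{eq:conditional}
 \E\bigl[e^{-t/\hat h}\bigm|G-v\bigr]\longrightarrow\exp\bigl(-zt-\E\psi(tH)\bigr)
 \quad\text{in probability.}
\end{equation}
Taking expectations gives \eqref{eq:laplace}, with the convention $e^{-t/0}=0$. Letting
$t\downarrow0$ there shows that $H>0$ almost surely, so $H$ solves \eqref{eq:rdez}.
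Finally, $h_1$ is a function of $G-v$ and the limit in \eqref{eq:conditional} is constant.
Hence $\E e^{-s/h_1-t/\hat h}\to\E e^{-s/H}\,\E e^{-t/H}$ for all $s,t>0$, which proves the
joint convergence.
\end{proof}

\subsection{From messages to pressure}

Write $Z_n(z)$ for $Z_G$ at the original scale $\tau_n=n$, and put
$p_n(z)=n^{-1}\log Z_n(z)$.

\begin{prop}[Pressure at positive activity]\label{prop:pressure}
For each $z>0$, almost surely $p_n(z)\to\Phi(H_z)$.
\end{prop}

\begin{proof}
Let $F_n(\tau)$ be the value of $\E\log Z_G$ when $G$ is $K_{n,n}$ with lengths
$(\kappa\tau)^{1/d}C_{i,j}$. Then $\E p_n(z)=F_n(n)/n$. We go from $F_n(n)$ to
$F_{n+1}(n+1)$ in two moves.

\emph{Changing the scale.} We have
\[
 \partial_\tau\log Z_G=-\frac\la{d\tau}\sum_ex_e\,\mu_G(e\in M).
\]
Each summand is at most $x_ew_e/z^2\le K/z^2$, so we may differentiate under the
expectation. The edge $vu_1$ is used with probability
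$w_{1,1}h_1H_G(v)=f(w_{1,1}h_1\hat h)$, and $x_{1,1}$ is independent of $(h_1,\hat h)$. By
the mean value theorem, for some $\tau_n\in[n,n+1]$,
\[
 F_n(n+1)-F_n(n)=-\frac n{\tau_n}\cdot\frac\la d\int x\,\E f\bigl(w(x)h_1\hat h\bigr)\,\nu_n(\dd x).
\]
Integration by parts shows that $\frac\la d\int xf(w(x)y)\,\nu(\dd x)=\phi(y)$. So, by
Proposition~\ref{prop:messages} and \eqref{eq:weak},
\[
 F_n(n+1)-F_n(n)\longrightarrow-\E\phi(H_zH_z').
\]

\emph{Adding a row and a column.} Now take $\tau_n=n$. Since $Z_{G-v-u_1}/Z_G=H_G(v)h_1$,
\[
 F_n(n)-F_{n-1}(n)=-\E\log H_G(v)-\E\log h_1\longrightarrow-2\,\E\log H_z .
\]
The logarithms are uniformly integrable here. Indeed, both messages are at most $1/z$, and
by \eqref{eq:HL} their reciprocals have mean at most $z+K/z$.

Adding the two moves gives $F_{n+1}(n+1)-F_n(n)\to\Phi(H_z)$, and therefore
$\E p_n(z)\to\Phi(H_z)$. For every vertex $a$, \eqref{eq:HL} gives
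$z\le Z_G/Z_{G-a}\le z+n/z$. Replacing one row of costs thus changes $p_n(z)$ by at most
$n^{-1}\log(1+n/z^2)$. McDiarmid's inequality and the Borel--Cantelli lemma now show that
$p_n(z)-\E p_n(z)\to0$ almost surely.
\end{proof}

\section{Completing partial matchings}\label{sec:completion}

From here on the scale is $\tau_n=n$. Given $A\ge1$, put $\ell_s=\log(en/s)$ for
$1\le s\le n$, and call an edge \emph{$s$-short} if its length is at most
$(A\ell_s)^{1/d}$. Let $\cE_n$ be the event that
\begin{enumerate}
\item[(i)] for every $1\le s\le n$, any $s$ vertices on one side are joined by $s$-short
edges to at least $\min(2s,2n/3)$ vertices on the other side;
\item[(ii)] $W:=\sum_ew_e\le An$.
\end{enumerate}

\begin{lem}\label{lem:event}
For each $c>0$ there is $A$ such that $\P(\cE_n^{\mathrm c})=O(n^{-c})$.
\end{lem}

\begin{proof}
By \eqref{eq:F}, for large $n$ and all $s$, an edge is $s$-short with probability at least
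$A\ell_s/(2n)$. If (i) fails at $s$, there are a set $S$ of size $s$ and a set $N$ on the
other side, with $|N|<\min(2s,2n/3)$, such that none of the at least $sn/3$ edges from $S$
to the complement of $N$ is $s$-short. For a given pair $(S,N)$ this has probability at
most $e^{-As\ell_s/6}$. Since
$\sum_{j\le m}\binom nj\le(n/s)^m(1+s/n)^n\le(n/s)^me^s$, there are at most
$2e^{3s\ell_s}$ pairs. As $s\ell_s\ge\log n$, property (i) fails with probability at most
$2n^{4-A/6}$ when $A\ge18$. For (ii), the weights are independent and lie in $[0,1]$, so
$\E e^W\le e^{(e-1)\E W}\le e^{Kn}$ and $\P(W>An)\le e^{(K-A)n}$.
\end{proof}

\begin{lem}[Cheap completion]\label{lem:completion}
Put $\gamma(t)=6A^{1/d}\log^{1+1/d}(e/t)$. On $\cE_n$, for every matching $M$ with $n-k$
edges there is a perfect matching $P$ such that
\[
 \sum_{e\in P\setminus M}(1+x_e)\le n\int_0^{k/n}\gamma(t)\,\dd t .
\]
\end{lem}

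\begin{proof}
Let $k\ge1$. Draw an arc from row to column along every $k$-short edge, and an arc from
column to row along every edge of $M$. Put $r=\lceil\log_2(n/k)\rceil$. We claim that some
directed path of at most $4r+1$ arcs leads from a free row to a free column.

Suppose not. Let $R_j$ be the set of rows that can be reached from a free row in at most
$2j$ steps. Then $|R_j|\ge k$, so every $|R_j|$-short edge is $k$-short. For $j<r$, all
out-neighbors of $R_j$ are matched columns, and their partners lie in $R_{j+1}$. By (i),
$|R_{j+1}|\ge\min(2|R_j|,2n/3)$. Hence $|R_r|\ge2n/3$, and $R_r$ has at least $2n/3$
out-neighbors. Reversing the arcs shows in the same way that at least $2n/3$ columns can
reach a free column in at most $2r$ steps. One of these columns is an out-neighbor of
$R_r$, a contradiction.

A shortest such path repeats no vertex, so it is an augmenting path for $M$. Switching
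along it enlarges $M$ by one edge. It brings in at most $2r+1\le3\ell_k$ new edges, each
with $1+x_e\le2(A\ell_k)^{1/d}$. Their total contribution is at most $\gamma(k/n)$. Repeat
with $k-1,\dots,1$ in place of $k$. Since $\gamma$ is decreasing,
$\sum_{j\le k}\gamma(j/n)\le n\int_0^{k/n}\gamma$.
\end{proof}

\begin{prop}[Small activity]\label{prop:remove}
For each $\varepsilon\in(0,1]$ there is $z_\varepsilon>0$, depending only on
$\varepsilon,A,d,\la$, such that on $\cE_n$,
\[
 p_n\le p_n(z)\le p_n+\varepsilon\qquad(0<z\le z_\varepsilon).
\]
\end{prop}

\begin{proof}
The first inequality is immediate. Put $\theta=\varepsilon/(A+2)$ and
$b=\max(\la,\log(1/\theta))$. As $\gamma$ is integrable, we can choose $z_\varepsilon$ so
that $\int_0^1(b\gamma+2\log z)^+\le\theta$ for all $z\le z_\varepsilon$. For $M$ and $P$
as in Lemma~\ref{lem:completion},
\begin{align*}
 z^{2k}\wt(M)
 &=\wt(P)\,\wt(M\setminus P)\,z^{2k}\exp\Bigl(\la\sum_{e\in P\setminus M}x_e\Bigr)\\
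 &\le\wt(P)\,\wt(M\setminus P)\,\theta^{|P\setminus M|}
   \exp\Bigl(n\int_0^{k/n}(b\gamma+2\log z)\Bigr)
 \le e^{\theta n}\wt(P)\,\wt(M\setminus P)\,\theta^{|P\setminus M|}.
\end{align*}
Now fix $P$. In any matching $M$, row $i$ keeps its edge of $P$, is free, or takes another
column $j$. It contributes the factor $1$, $\theta$ or $\theta w_{i,j}$, respectively, to
$\wt(M\setminus P)\theta^{|P\setminus M|}$. Therefore
\[
 \sum_M\wt(M\setminus P)\,\theta^{|P\setminus M|}
 \le\prod_{i=1}^n\Bigl(1+\theta+\theta\sum_jw_{i,j}\Bigr)\le e^{\theta(n+W)} .
\]
Summing over $P$ and using (ii) gives $Z_n(z)\le e^{\theta(A+2)n}Z_n=e^{\varepsilon n}Z_n$.
\end{proof}

\section{The limit of zero activity}\label{sec:limit}

\subsection{Moments of the logarithmic message}

\begin{lem}\label{lem:moments}
Uniformly in $0<z\le1$, every moment of $\log^+H_z$ is bounded, and so is
$\E(\log H_z)^2$.
\end{lem}

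\begin{proof}
Write $H=H_z$. We have $e^{-t/H}\ge e^{-1}$ when $H\ge t$, and $1-e^{-t/H}\ge1/2$ when
$H\le t$. So \eqref{eq:laplace} yields
\begin{equation}\label{eq:tails}
 \P(H\ge t)\le\exp\bigl(1-\E\psi(tH)\bigr),\qquad
 \P(H\le t)\le2\bigl(t+\E\psi(tH)\bigr).
\end{equation}
With $a=\P(H\ge t)$, the first bound gives $a\le\exp(1-a\psi(t^2))$. Hence
$\P(H\ge t)\to0$ as $t\to\infty$, uniformly in $z$.

Let $m=m_z$ be a median of $H$. Then $\E\psi(tH)\ge\psi(tm)/2$. Taking $t=y/m$ in the first
bound gives
\begin{equation}\label{eq:median}
 \P(mH\ge y)\le e^{1-\psi(y)/2}\qquad(y>0).
\end{equation}
In particular $\P(\psi(mH)\ge r)\le e^{1-r/2}$ for $r>0$, so the variables $\psi(mH)$ are
uniformly integrable. Suppose that $m\to0$ along some sequence of activities. Then
$mH\to0$ in probability by the previous paragraph, and so $\E\psi(mH)\to0$. This
contradicts the second bound in \eqref{eq:tails} at $t=m$. Thus $m\ge m_0>0$ for all
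$z\le1$. Now \eqref{eq:median} and \eqref{eq:growth} give
$\P(m_0H\ge e^s)\le\exp(1-\frac14(s/\la)^d)$ for $s>0$, which bounds all moments of
$\log^+H$.

For the negative part, use the second bound in \eqref{eq:tails}, and apply
\eqref{eq:growth} on either side of $r=\log^+H$:
\[
 \E(\log^-H)^2=\int_0^\infty2r\,\P(H\le e^{-r})\,\dd r
 \le4+4\,\E\int_0^\infty r\,\psi(e^{-r}H)\,\dd r
 \le K\bigl(1+\E(\log^+H)^{d+3}\bigr).\qedhere
\]
\end{proof}

\subsection{The pressure formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The cavity law.} By Lemma~\ref{lem:moments} the variables $\log H_z$, $0<z\le1$, are
tight. Choose $z_j\downarrow0$ such that $H_{z_j}\Rightarrow H$ for some $H$ in
$(0,\infty)$. By the same lemma and \eqref{eq:growth}, the variables $\log H_z$,
$\phi(H_zH_z')$ and, for fixed $t$, $\psi(tH_z)$ are bounded in $L^2$. Their expectations
therefore converge along $z_j$ to the corresponding finite expectations for $H$. It follows
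that $H$ satisfies \eqref{eq:laplace} with $z=0$ and that $\Phi(H_{z_j})\to\Phi(H)$. So $H$
solves \eqref{eq:rde}, and its law is the only solution by Lemma~\ref{lem:unique}.

\emph{Almost sure convergence.} Take $c\ge2$ in Lemma~\ref{lem:event}. Almost surely,
$\cE_n$ holds for all large $n$ and $p_n(z_j)\to\Phi(H_{z_j})$ for every $j$. When
$z_j\le z_\varepsilon$, Proposition~\ref{prop:remove} gives
\[
 \Phi(H_{z_j})-\varepsilon\le\liminf_{n\to\infty}p_n\le\limsup_{n\to\infty}p_n\le\Phi(H_{z_j}).
\]
Letting $j\to\infty$ and then $\varepsilon\downarrow0$ proves \eqref{eq:formula}.

\emph{Convergence in $L^1$.} Suppose that $\E C^q<\infty$. Fix an integer $k>2/q$, and take
$c>k+2/d+1$ in Lemma~\ref{lem:event}. On $\cE_n$ the pressure is bounded by constants.
Indeed, $Z_n\le\prod_e(1+w_e)\le e^W$ gives $p_n\le A$. In the other direction,
Proposition~\ref{prop:remove} with $\varepsilon=1$ and the empty matching give
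$p_n\ge p_n(z)-1\ge2\log z-1$ for a fixed small $z$. Bounded convergence shows that
$\E[|p_n-\Phi(H)|;\cE_n]\to0$.

For $n\ge k$ put $B=\min_{0\le a<k}\max_{i\le n}C_{i,i+a}$, with column indices taken
modulo $n$. The $k$ maxima are independent, so $\P(B>t)\le(n\,t^{-q}\,\E C^q)^k$ and
$\E B^2=O(n^k)$. Each shift $i\mapsto i+a$ is a perfect matching, and $Z_n\le n!$. Hence
\[
 -\la(\kappa n)^{1/d}B\le p_n\le\log n,\qquad\text{and so}\qquad \E p_n^2=O(n^{k+2/d}).
\]
Thus $p_n$ is integrable for $n\ge k$. By the Cauchy--Schwarz inequality,
$\E[|p_n-\Phi(H)|;\cE_n^{\mathrm c}]=O(n^{(k+2/d-c)/2})\to0$.
\end{proof}

\section{Conclusion and Discussion}

Theorem~\ref{thm:main} concerns only the law of the cavity message, and the proof above
never constructs messages on a tree. Bounded total influence is enough to close the cavity
equation in the finite graph. The order structure of that equation is enough to identify
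its solution, with no tail estimate on the competing solutions. The step that stays closest
to \cite{Shkrob} is the completion of partial matchings. It would be interesting to replace
that step by a cavity computation carried out directly at $z=0$.

\end{document}
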